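\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\title{The Octagonal PET: A Short Proof of the Renormalization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We prove Schwartz's renormalization theorem for the octagonal PETs
without a computer. We break the map into diagonal hops and
axis-parallel slides, and we show that the midpoints of consecutive
hops are related by a single congruence. The congruence depends on
the parameter only mod $1$, and it runs backwards when the parameter
changes sign. The theorem follows from these two facts.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it polygon exchange transformation\/} (PET) cuts a polygon into
finitely many smaller ones and rearranges them by translations. A
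family of such maps is renormalizable if a first return map of each
member reproduces another member, or a return map of one. The model is
Rauzy induction for interval exchanges [{\bf R}]. For planar examples,
see Hooper [{\bf H}] and Lowenstein and Vivaldi [{\bf LV}].

Schwartz [{\bf S1}] introduced the one-parameter family of
{\it octagonal PETs\/} and proved that it is renormalizable. His proof
assembles the maps into a piecewise affine map on $51$ polyhedra and
makes six computer calculations with them. Two inductions then deal
with the parameters near which the return times are unbounded. In
[{\bf S1}, \S 5.1] he notes the lack of a conceptual proof. The
treatment in his monograph [{\bf S2}] is also computer-assisted (see
[{\bf S4}, \S 7] for a summary), and Yi [{\bf Y}] adapted the same
method to another family. We know of no earlier proof by hand.

The proof given here is elementary and self-contained. It needs no
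induction on the parameter, and it never lists the domains of
continuity of the PET.

\subsection{The Planar Construction}

We work in $\C$ and write $z=x+iy$ and $\delta=1+i$. All our polygons
are open. For $s>0$, define two parallelograms and two lattices by
$$
F_1=\{|y|<s,\ |x-y|<1\}, \qquad F_2=iF_1=\{|x|<s,\ |x+y|<1\},
$$
$$
L_1=2\Z+2s\bar\delta\,\Z, \qquad L_2=iL_1=2i\Z+2s\delta\,\Z .
$$
The map $f'$ sends $z\in F_j$ to the point of $F_{3-j}$ congruent to
$z$ mod $L_{3-j}$. There is at most one such point, and $f'(z)$ is
undefined if there is none. The {\it octagonal PET\/} is the map
$f=(f')^2$ on $X=F_1$. We add a subscript when the parameter matters.

Throughout the paper, an {\it orbit\/} is a two-sided infinite orbit.
So, a point has an orbit when all forward and backward iterates are
defined on it. A {\it tile\/} is a maximal convex polygon on which all
iterates of $f$ are defined and $f$ is periodic. A set is
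{\it clean\/} if none of its boundary points has an orbit.

Let $D$ be the diamond $|x|+|y|<1$. The {\it trivial tile\/} is
$$
O_s=F_1\cap F_2=\{z\in D:\ |x|<s,\ |y|<s\}.
$$
The map $f$ is the identity on it. The set $Y_s=X_s-\overline{O_s}$ has
two components, which we call its left and right {\it halves\/}. When
$s<1/2$ the trivial tile is a square, and those squares $O_s+2ms$,
$m\in\Z$, which lie in $X_s$ are the {\it central tiles\/}.

\subsection{Renormalization}

Let $R(s)=1-s$ for $s\in(1/2,1)$, and let $R(s)$ be the fractional part
of $1/(2s)$ for $s\in(0,1/2)$. We write $f|S$ for the first return map
of $f$ to $S$. As in [{\bf S1}], the return maps in the theorem are
asserted to be defined, and conjugate, off a finite union of line
segments.

\begin{theorem}[Main; Schwartz]
Let $s$ and $t=R(s)$ lie in $(0,1)$. Then there is a bijection $\phi_s$
from $Y_t$ onto a clean set $Z_s\subset X_s$ which conjugates $f_t|Y_t$
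to $f_s^{-1}|Z_s$ and has the following properties.
\begin{enumerate}
\item $\phi_s(-z)=-\phi_s(z)$, and $\phi_s$ (extended by continuity)
takes the acute vertices of $X_t$ to those of $X_s$.
\item If $s<1/2$, then on each half of $Y_t$ the map $\phi_s$ is an
orientation reversing similarity of ratio $s\sqrt2$.
\item If $s<1/2$, each of these two similarities takes $O_t$ to a tile
of $f_s$.
\item If $s<1/2$, the orbits missing $Z_s$ are exactly those in the
central tiles and in the two tiles of Statement 3. Except for the fixed
points in $O_s$, they have period $2$.
\item If $s>1/2$, then $\phi_s$ is a translation on each half of $Y_t$.
\item If $s>1/2$, every orbit outside $O_s$ meets $Z_s$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remark:}
Statement 4 in [{\bf S1}] speaks of the ``nontrivial'' orbits which
miss $Z_s$. For $s>1/4$ the only central tile is $O_s$, and the two
formulations agree. For $s<1/4$ there are further central tiles, and
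they do miss $Z_s$, so they must be counted as trivial there. The proof
in [{\bf S1}] discards them at the outset. We have made this explicit.

\subsection{The Idea of the Proof}

Each step of $f'$ consists of some diagonal {\it hops\/}, followed by a
{\it slide\/} through a vector of $2\Z[i]$. Whatever the parameter, the
midpoint $w$ of a hop lies in the diamond $D$, and the quadrant
containing $w$ determines the direction $d(w)\in\{\pm1\pm i\}$ of the
hop. Slides are invisible mod $2\Z[i]$, so the midpoints $w,w'$ of
consecutive hops satisfy
$$
w+s\,d(w)\equiv w'-s\,d(w') \pmod{2\Z[i]}.
$$
The key point is that this congruence determines $w'$. Hence the
parameters $t+n$ and $n-t$ have the same sequences of midpoints as $t$
does, read forwards in the first case and backwards in the second.

Some ingredients are borrowed. Moving a point towards each of a cycle
of strips, one step at a time, is the pinwheel construction from outer
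billiards; see [{\bf S3}] and the earlier work cited there. Our map $g$
in \S 2 is a variant of it. The Inversion Lemma, and the plan of using
it to reduce to the parameter pairs $(t,t+n)$ and $(t,1-t)$, come from
[{\bf S1}]. The tiles in Lemma \ref{sliding} appear there too. We prove
everything that we use. The new ingredient is the midpoint map.

\subsection{Organization}

In \S 2 we define hops and slides and find the orbits that never hop.
In \S 3 we study the midpoint map and the symmetries of the family.
In \S 4 we prove the Main Theorem.

\section{Hops and Slides}

\subsection{Slowing Down the Map}

One quadrant of $D$ is the triangle
$$
Q=\{-a+bi:\ a>0,\ b>0,\ a+b<1\}.
$$
Let $\Omega$ be the union of the four triangles $i^kQ$, and put
$d(w)=i^k\delta$ for $w\in i^kQ$. Fix $s>0$ and consider the hexagons
$$
E_1=\{|x-y|<1,\ \min(x,y)<s,\ \max(x,y)>-s\}, \qquad E_2=iE_1 .
$$
We treat them as separate sheets, exchanged by multiplication by $i$,
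and we regard $F_j$ as lying on the sheet $E_j$. From the definitions,
\begin{equation}
\label{pieces}
\begin{gathered}
E_1\cap\{x<-s\}=Q-s\delta, \qquad E_1\cap\{y>s\}=Q+s\delta,\\
E_1\cap\{|y|<s\}=F_1 .
\end{gathered}
\end{equation}

\begin{center}
\begin{tikzpicture}[scale=1.1]
\fill[black!8] (-2.3,-1.3)--(-0.3,-1.3)--(2.3,1.3)--(0.3,1.3)--cycle;
\filldraw[fill=black!25] (-1.3,-1.3)--(-2.3,-1.3)--(-1.3,-0.3)--cycle;
\filldraw[fill=black!25] (1.3,1.3)--(0.3,1.3)--(1.3,2.3)--cycle;
\draw[dashed] (0,0)--(-1,0) (0,0)--(0,1);
\draw[thick] (-2.3,-1.3)--(-1.3,-1.3)--(-1.3,-2.3)--(2.3,1.3)
  --(1.3,1.3)--(1.3,2.3)--cycle;
\draw[->,thick] (-1.6,-1.0)--(1.0,1.6);
\fill (-0.3,0.3) circle (1.5pt);
\node at (-0.85,0.7) {$Q$};
\node at (-2.6,-0.7) {$Q-s\delta$};
\node at (0.05,2.0) {$Q+s\delta$};
\node at (0.6,0.15) {$F_1$};
\end{tikzpicture}

{\bf Figure 2.1:} The sheet $E_1$, with a hop and its midpoint.
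\end{center}

We define a map $g=g_s$ on $E=E_1\sqcup E_2$. For $z\in E_1$ there are
two moves.
\begin{itemize}
\item {\bf Hop.} If $|x|>s$, then $z=w-s\,d(w)$ for a unique
$w\in\pm Q$. We set $g(z)=w+s\,d(w)\in E_1$, and we call $w$ the
{\it midpoint\/} of the hop.
\item {\bf Slide.} If $|x|<s$ and $x+y$ is not an odd integer, we let
$g(z)\in E_2$ be the unique point of $F_2\cap(z+2i\Z)$.
\end{itemize}
Elsewhere on $E_1$ the map is undefined. We extend it to $E_2$ by the
rule $g(iz)=ig(z)$. Each $w\in\Omega$ is then the midpoint of exactly
one hop, which goes from $w-s\,d(w)$ to $w+s\,d(w)$. Each slide changes
the sheet and translates by an element of $2\Z[i]$.

\begin{lemma}[Factorization]
The map $g$ is injective, and $f=g|F_1$, with the same domain of
definition. Every $g$-orbit visits $F_1$ with uniformly bounded gaps.
\end{lemma}

\begin{proof}
By Equation \ref{pieces}, distinct hops have distinct endpoints, and
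these lie outside $F_1\sqcup F_2$. Slides end inside $F_1\sqcup F_2$.
Two points of the strip $|x-y|<1$ cannot differ by a nonzero element of
$2i\Z$, so distinct slides have distinct endpoints. Hence $g$ is
injective.

On $E_1$, the map $g$ adds $\pm2s\delta$, moving the point towards the
strip $|x|\le s$, until the point enters that strip. Then it slides the
point, if possible. So, if a point $z\in F_1$ reaches $F_2$, it arrives
at a point of $z+L_2$. Conversely, if $z+2ks\delta+2mi\in F_2$, then
$|x+2ks|<s$, and $z$ reaches this point by $|k|$ hops and one slide.
The same holds on $E_2$ by symmetry. Thus $f'$ is the first return map
to $F_1\sqcup F_2$, and $f=g|F_1$. Finally, runs of hops have bounded
length, and successive slides end alternately in $F_1$ and $F_2$.
\end{proof}

From now on we identify each $f$-orbit with the $g$-orbit containing it.

\subsection{Orbits Without Hops}

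\begin{lemma}[Finiteness]
There is an $N=N(s)$ such that any $N$ consecutive slides belong to a
periodic orbit without hops.
\end{lemma}

\begin{proof}
Choose $N$ so that each coset of $2\Z[i]$ has at most $N$ points in the
bounded set $E$. Then $N$ consecutive slides visit some point twice.
Since $g$ is injective, they all lie on a cycle of slides.
\end{proof}

\begin{lemma}
\label{sliding}
The points of $X_s$ having an orbit without hops form the polygons
$$
P_m=O_{s-|m|}+m\delta, \qquad m\in\Z,\quad |m|<s .
$$
Each $P_m$ is a tile, and $f$ translates $P_m$ onto $P_{-m}$.
\end{lemma}

\begin{proof}
A point of $X$ that slides can be written as $q+m\delta$, with $q\in D$
and $m\in\Z$. It slides to $q+m\bar\delta=q-im\delta$. Since $g$
commutes with multiplication by $i$, each further slide again keeps $q$
and multiplies the other summand by $-i$. So, as long as it slides, the
point runs around the cycle
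$$
q+m\delta,\qquad q+m\bar\delta,\qquad q-m\delta,\qquad q-m\bar\delta
$$
on the sheets $E_1,E_2,E_1,E_2$. All four moves are slides exactly when
$|{\rm Re}\,q\pm m|<s$ and $|{\rm Im}\,q\pm m|<s$, that is, when
$q\in O_{s-|m|}$.

The domain of $g$ is open, and the type of move is locally constant.
So, if a point of $\partial P_m$ had an orbit, its first four moves
would be slides, and it would lie in some $P_k$. This is impossible,
because these polygons are open and disjoint. Hence $P_m$ is a tile.
\end{proof}

\section{Symmetry}

\subsection{The Midpoint Map}

For any real $s$, and $w,w'\in\Omega$, we write $K_s(w)=w'$ if
\begin{equation}
\label{cong}
w'-w\equiv s\,\big(d(w)+d(w')\big) \pmod{2\Z[i]} .
\end{equation}
This relation is unchanged when $w$ and $w'$ are both multiplied by
$i$. So, the next lemma shows that $K_s$ is a partially defined map of
$\Omega$. All congruences between real numbers are mod $2$.

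\begin{lemma}[Three Arcs]
Let $w=-a+bi\in Q$. If $2s$ is congruent to one of
$$
-b,\qquad a,\qquad a-b+1,
$$
then Equation \ref{cong} has no solution $w'\in\Omega$. Otherwise it
has exactly one.
\end{lemma}

\begin{proof}
Write $w'=i^k(-a'+b'i)$, with $a',b'>0$ and $a'+b'<1$.
\begin{itemize}
\item If $w'=-b'-a'i$, then $d(w)+d(w')=2i$. The conditions are $b'=a$
and $a'\equiv-b-2s$. We need $0<a'<1-a$, so there is a solution exactly
when $2s\in(a-b-1,\,-b)$ mod $2$.
\item If $w'=-a'+b'i$, then $d(w)+d(w')=2+2i$. The conditions are
$a'\equiv a-2s$ and $b'\equiv b+2s$. They force $a'+b'=a+b$, so there
is a solution exactly when $2s\in(-b,\,a)$ mod $2$.
\item If $w'=b'+a'i$, then $d(w)+d(w')=2$. The conditions are $a'=b$
and $b'\equiv 2s-a$. We need $0<b'<1-b$, so there is a solution exactly
when $2s\in(a,\,a-b+1)$ mod $2$.
\item If $w'=a'-b'i$, then $d(w)+d(w')=0$. This requires $a+a'\equiv0$,
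which is impossible.
\end{itemize}
In each case the conditions determine $a'$ and $b'$. The three
intervals lie end to end and have total length $2$.
\end{proof}

\begin{lemma}[Midpoint]
Let $s>0$. The hop of $g_s$ with midpoint $w$ is followed by another
hop if and only if $K_s(w)$ is defined, and then the next hop has
midpoint $K_s(w)$. Recording midpoints gives a bijection from the
$g_s$-orbits that hop to the $K_s$-orbits.
\end{lemma}

\begin{proof}
If the next hop has midpoint $w'$, then slides join $w+s\,d(w)$ to
$w'-s\,d(w')$. This gives Equation \ref{cong}.

Conversely, suppose that $K_s(w)$ is defined. We may assume that
$w=-a+bi\in Q$. As long as our point slides, its coordinates satisfy
$x\equiv s-a$ and $y\equiv s+b$. At a point where $g$ is undefined, one
of the following holds:
$$
x\equiv s,\quad y\equiv s,\quad x-y\equiv1,\qquad\quad
y\equiv-s,\quad x\equiv-s,\quad x+y\equiv1 .
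$$
The first three are impossible, because $a,b,a+b\in(0,1)$. The last
three say that $2s$ is congruent to $-b$, $a$, or $a-b+1$, and the
Three Arcs Lemma rules this out. So the motion never stops. By the
Finiteness Lemma, another hop occurs.

The Finiteness Lemma also shows that an orbit which hops once does so
infinitely often in both directions. So, its midpoints form a
$K_s$-orbit. Conversely, given a $K_s$-orbit, we have just seen that
slides join the corresponding hops into a $g_s$-orbit.
\end{proof}

\subsection{Modular Symmetry}

\begin{lemma}[Modular]
$K_{s+1}=K_s$ and $K_{-s}=K_s^{-1}$.
\end{lemma}

\begin{proof}
We always have $d(w)+d(w')\in2\Z[i]$, so Equation \ref{cong} depends
only on $s$ mod $1$. Exchanging $w$ and $w'$ in it has the same effect
as changing the sign of $s$.
\end{proof}

\subsection{Inversion Symmetry}

\begin{lemma}[Inversion]
Let $u=1/(2s)$. The map $\rho(z)=s\delta\bar z$ takes $X_u$ to $X_s$
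and conjugates $f_u$ to $f_s^{-1}$.
\end{lemma}

\begin{proof}
We have
$$
\rho(2)=2s\delta,\qquad \rho(2u\delta)=2,\qquad \rho(2u\bar\delta)=2i .
$$
So $\rho$ takes $(F_1)_u$ to $(F_1)_s$ and $(L_1)_u$ to $(L_2)_s$.
Since $\rho(iz)=-i\rho(z)$, it also takes $(F_2)_u$ to $(F_2)_s$ and
$(L_2)_u$ to $(L_1)_s$. Exchanging the two lattices in the definition
of $f'$ produces the inverse of $f'$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Overview}

Both halves of the Main Theorem come from the following result.

\begin{lemma}[Comparison]
Let $t\in(0,1)$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $s=t+n$ for a positive integer $n$, and $\epsilon=1$.
\item[(b)] $s=1-t$ with $t<1/2$, and $\epsilon=-1$.
\end{itemize}
Let $\phi$ translate the left half of $Y_t$ by $-(s-t)\delta$ and the
right half by $(s-t)\delta$. Then $Z=\phi(Y_t)$ is a clean subset of
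$X_s$, and $\phi$ conjugates $f_t|Y_t$ to $f_s^{\epsilon}|Z$. An orbit
of $f_s$ meets $Z$ if and only if it hops.
\end{lemma}

\begin{proof}[Proof of the Main Theorem]
The map $\phi$ is odd, and it takes the acute vertices
$\pm(1+t\delta)$ to the acute vertices $\pm(1+s\delta)$.

If $s>1/2$, we use case (b) and put $\phi_s=\phi$ and $Z_s=Z$. This
gives the conjugacy and Statements 1 and 5. Since $s<1$, the only
polygon in Lemma \ref{sliding} is $O_s$. This gives Statement 6.

If $s<1/2$, then $u=1/(2s)=t+n$ for some $n\ge1$. We apply case (a) to
the pair $(t,u)$ and put $\phi_s=\rho\circ\phi$ and $Z_s=\rho(Z)$. The
Inversion Lemma gives the conjugacy and Statements 1 and 2. The orbits
missing $Z_s$ are those in the tiles $\rho(P_m)$ for $|m|\le n$, where
$P_m$ is taken at the parameter $u$. They have period $2$ unless $m=0$.
The two outer tiles $P_{\pm n}=O_t\pm n\delta$ are the images of $O_t$
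under the two translations defining $\phi$. For $|m|<n$ we have
$P_m=D+m\delta$, so $\rho(P_m)=O_s+2ms$. These are all the central
tiles, because $O_s+2ms\subset X_s$ exactly when $|m|+1\le u$. This
gives Statements 3 and 4.
\end{proof}

It remains to prove the Comparison Lemma. In both cases $s>t$, and the
Modular Lemma gives
\begin{equation}
\label{same}
K_s=K_t^{\epsilon}.
\end{equation}

\subsection{The First Hop}

The left half of $Y_t$ consists of the points of $X_t$ with $x<-t$ or
$x+y<-1$. It lies in the half-plane $x<0$, so $\phi$ is injective. On
this half, $\phi$ preserves $x-y$ and moves $y$ into
$(-s,2t-s)\subset(-s,s)$. Hence $Z\subset X_s$.

The left half is the union of the polygons
$$
A=\{z\in X_t:\ x<-t\},\qquad B=\{x>-t,\ y>-t,\ x+y<-1\}
$$
and the segment of the line $x=-t$ between them. The triangle $B$ and
the segment are empty unless $t>1/2$, which happens only in case (a).
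We ignore the segment, since $g_t$ is undefined on it and $g_s$ is
undefined on its image. Define an odd map $\psi$ on $\pm A\cup\pm B$ by
$$
\psi(z)=z+t\delta\quad(z\in A),\qquad\qquad
\psi(z)=z+2i+t\bar\delta\quad(z\in B).
$$

\begin{lemma}
\label{first}
The map $\psi$ is injective. The first hop of $z$ under $g_t$ and the
first hop of $\phi(z)$ under $g_s$ both have midpoint $\psi(z)$.
\end{lemma}

\begin{proof}
If $z\in A$, then $\psi(z)\in Q$ by Equation \ref{pieces}. The points
$z=\psi(z)-t\delta$ and $\phi(z)=\psi(z)-s\delta$ both hop at once,
with midpoint $\psi(z)$.

If $z\in B$, we treat both parameters together. Let $m\in\{0,n\}$ and
$r=t+m$, and apply $g_r$ to $z-m\delta$. This point has real part in
$(-r,0)$, and $-2<x+y<-1$. So, it slides to $z+2i-m\bar\delta\in F_2$.
The new point has imaginary part $y+2+m>r$. It therefore hops by
$2r\bar\delta$, and the midpoint is
$$
z+2i-m\bar\delta+r\bar\delta=\psi(z)\in-iQ .
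$$

The right half is symmetric. Finally, $\psi$ translates the four sets
$\pm A$ and $\pm B$ into four different quadrants, so it is injective.
\end{proof}

\subsection{The Conjugacy}

Let $W\subset\Omega$ be the image of $\psi$. Along a $g_t$-orbit, each
visit to $Y_t$ leads to a hop with midpoint in $W$, either at once or
after one slide. Conversely, since $g_t$ is injective, each hop with
midpoint $\psi(z)$ is preceded in this way by a visit to $z$. As $\psi$
is injective, the visits to $Y_t$ correspond bijectively, and in order,
to the hops with midpoint in $W$. By Lemma \ref{first}, the same is
true of the visits of a $g_s$-orbit to $Z$. In particular, an orbit
which meets $Z$ hops.

We check that the returns really occur. Since $t<1$, the set $O_t$ is
a tile without hops, by Lemma \ref{sliding}. So an $f_t$-orbit that
hops lies entirely in $Y_t$. By the Factorization and Midpoint Lemmas,
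every $K_t$-orbit therefore visits $W$ with uniformly bounded gaps. By
Equation \ref{same}, so does every $K_s$-orbit. By the Finiteness
Lemma, every $g_s$-orbit that hops visits $Z$ with uniformly bounded
gaps. This proves the last assertion of the Comparison Lemma.

The Midpoint Lemma and Equation \ref{same} show that $z$ has an
$f_t$-orbit if and only if $\psi(z)$ has a $K_t$-orbit, if and only if
$\phi(z)$ has an $f_s$-orbit. On the points with orbits, the
correspondences above say that
$$
\psi \text{ conjugates } f_t|Y_t \text{ to } K_t|W,
\qquad
\psi\circ\phi^{-1} \text{ conjugates } f_s|Z \text{ to } K_s|W .
$$
So, by Equation \ref{same},
$$
\phi\circ(f_t|Y_t)=(f_s^{\epsilon}|Z)\circ\phi
$$
at every point of $Y_t$ that has an orbit. These points are dense,
since the others lie on countably many lines. The return times are
bounded, so off a finite union of segments both sides are defined and
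are locally translations. Hence the identity holds off that union.

\subsection{The Boundary}

We finish by showing that $Z$ is clean. By symmetry it suffices to
consider the boundaries of $\phi(A)$ and $\phi(B)$. Points of
$\partial X_s$ have no orbit, and $g_s$ is undefined on the line
$x=-s$. The legs of $\phi(B)$ lie in these two sets. On its hypotenuse
we have $|x|\le s$ and $x+y=-1-2n$, so $g_s$ is undefined there too.
Next,
$$
\phi(A)=\{-a+bi\in Q:\ b<2t\}-s\delta .
$$
The sides $b=0$ and $a+b=1$ lie in $\partial X_s$, and the side $a=0$
lies on $x=-s$. The remaining boundary points, if any, have the form
$w-s\delta$ with $w=-a+2ti\in Q$. By the Three Arcs Lemma, $K_{-t}(w)$
is undefined. But $K_{-t}=K_s^{-\epsilon}$. So $w$ has no $K_s$-orbit,
and by the Midpoint Lemma $w-s\delta$ has no $f_s$-orbit.

This completes the proof of the Comparison Lemma, and hence of the Main
Theorem. \qed

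\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013);
arXiv:1105.6137.

[{\bf LV}] J. H. Lowenstein and F. Vivaldi, {\it Renormalization of a
one-parameter family of piecewise isometries\/}, arXiv:1406.6910 (2014).

[{\bf R}] G. Rauzy, {\it \'Echanges d'intervalles et transformations
induites\/}, Acta Arith. {\bf 34} (1979) 315--328.

[{\bf S1}] R. E. Schwartz, {\it The Octagonal PET I: Renormalization
and Hyperbolic Symmetry\/}, arXiv:1209.2390 (2012).

[{\bf S2}] R. E. Schwartz, {\it The Octagonal PETs\/}, Mathematical
Surveys and Monographs {\bf 197}, Amer. Math. Soc. (2014).

[{\bf S3}] R. E. Schwartz, {\it Outer Billiards and the Pinwheel
Map\/}, arXiv:1004.3025 (2010).

[{\bf S4}] R. E. Schwartz, {\it Square Turning Maps and their
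Compactifications\/}, arXiv:1307.0646 (2013).

[{\bf Y}] R. Yi, {\it The Triple Lattice PETs\/}, arXiv:1610.03814
(2016).

\end{document}
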